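\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
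\numberwithin{equation}{section}

\begin{document}

\title{The Picard and Brauer groups of the surface of cuboids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $S$ be the minimal resolution of the surface of cuboids. Stoll and Testa
  computed the Picard group of $S$ in characteristic zero, showed that every
  algebraic Brauer class of $S$ over $\Q$ is constant, and asked about the
  transcendental classes.

  We determine the transcendental lattice of $S$ with its Galois action.
  We deduce that the Picard group is a permutation module, find its rank and
  discriminant in every odd characteristic, and determine the Brauer group
  of $S$ over every field of characteristic zero.

  In particular, $\Br S/\Br\Q \cong (\Z/2\Z)^2$, generated by explicit
  transcendental quaternion algebras. They give no Brauer--Manin obstruction
  over $\Q$, but they obstruct weak approximation over $\Q(i)$.
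\end{abstract}

\maketitle

\section{Introduction}

The edges $a_j$, face diagonals $b_j$ and long diagonal $c$ of a rectangular box
satisfy
\begin{equation} \label{eqS}
  a_j^2 + b_j^2 = c^2 \quad (j = 1,2,3), \qquad a_1^2 + a_2^2 + a_3^2 = c^2 .
\end{equation}
These equations define a surface $\bar S \subset \BP^6$ over $\Q$ with 48 nodes.
Let $S$ be its minimal resolution. Whether $\bar S$ has a rational point with
$a_1a_2a_3 \ne 0$ is the classical problem of the rational cuboid.

The main theorem of Stoll and Testa~\cite{ST} says that the geometric Picard
group $\Pic S$ has rank 64 and discriminant $-2^{28}$, and is generated by an
explicit set $\cG$ of 140 curves defined over $F = \Q(i,\sqrt2)$. They deduce
that there is no algebraic Brauer--Manin obstruction on $S$ over $\Q$, and they
propose the study of the transcendental part of the Brauer group.

In this paper we extend their theorem to the rest of the second cohomology and
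to all odd characteristics, and we compute the whole Brauer group. Write
$H = H^2(S(\C),\Z(1))$, with the usual intersection form, and let $T \subset H$
be the orthogonal complement of $\Pic S$. Put $\theta = \sqrt{-2}$ and
\[ M = \Z[\theta]^4 \oplus \Z[i]^3 . \]
We write elements of $M$ as $(z_1,\dots,z_4;w_1,w_2,w_3)$, with
$z_k = m_k + n_k\theta$ and $w_j = r_j + s_j i$, and we give such an element
the self-intersection $2\sum|z_k|^2 + 2\sum|w_j|^2$.

For $K \subset \Qbar \subset \C$ put $\Gamma_K = \Gal(\Qbar/K)$. Let $\tau$ be
complex conjugation and $\chi$ the quadratic character belonging to $\Q(i)$.
Complex multiplication provides characters
\[ \omega \colon \Gamma_{\Q(\theta)} \to (\Z[\theta]\otimes\hat\Z)^\times,
   \qquad \nu \colon \Gamma_{\Q(i)} \to (\Z[i]\otimes\hat\Z)^\times \]
whose $\ell$-adic components send the geometric Frobenius at a prime
$(\pi) \nmid 2\ell$ of degree one to $\pi/\bar\pi$. For $\nu$ we normalize
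$\pi \equiv 1 \bmod 2$.

\begin{theorem} \label{ThmT}
  The lattice $T$ is isometric to the sublattice of $M$ defined by the following
  five congruences modulo $2$:
  \begin{gather*}
    m_1+m_2+m_3+m_4 \equiv 0, \qquad r_j + s_j \equiv m_j + m_4 \quad (j=1,2,3), \\
    n_1+n_2+n_3+n_4 + m_4 + r_1+r_2+r_3 \equiv 0 .
  \end{gather*}
  The Galois action on $T \otimes \hat\Z$ preserves the seven summands of
  $M \otimes \hat\Z$. The group $\Gamma_{\Q(\theta)}$ acts on $z_1,z_2,z_3$ by
  $\omega$ and on $z_4$ by $\chi\omega$, the group $\Gamma_{\Q(i)}$ acts on each
  $w_j$ by $\nu$, and
  \[ \tau(z;w) = (\bar z_1,\bar z_2,\bar z_3,-\bar z_4;\,
                  i\bar w_1,i\bar w_2,i\bar w_3) . \]
\end{theorem}

See Section~\ref{SectT}. The theorem has the following consequences for the
Picard group. The surface $S$ has good reduction at every odd prime $p$, and we
write $S_p$ for its reduction over $\overline{\F}_p$. (In characteristic 2 the
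scheme~\eqref{eqS} is not reduced.)

\begin{theorem} \label{ThmPic} \strut
  \begin{enumerate}[\upshape(1)]
    \item In characteristic zero, the Picard group is a permutation module:
      \[ \Pic S \cong \Z^{30} \oplus \Z[\Gal(\Q(i)/\Q)]^{13}
           \oplus \Z[\Gal(\Q(\sqrt2)/\Q)]^2 \oplus \Z[\Gal(F/\Q)] . \]
    \item For every odd prime $p$, the group $\Pic S_p$ is free, with the
      following invariants.
      \[ \renewcommand{\arraystretch}{1.2}
         \begin{array}{c|cccc}
           p \bmod 8 & 1 & 3 & 5 & 7 \\ \hline
           \text{\rm rank} & 64 & 70 & 72 & 78 \\
           \text{\rm discriminant} & -2^{28} & -2^{20}p^6 & -2^{14}p^8 & -p^{14}
         \end{array} \]
      The curves in $\cG$ and their images under a partial Frobenius map
      generate a subgroup whose index is a power of $2$.
  \end{enumerate}
\end{theorem}

See Sections~\ref{SectPic} and~\ref{SectCharp}. Part~(1) allows us to express
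the Brauer group in terms of $T$ and its dual lattice $T^\vee$ alone.

\begin{theorem} \label{ThmBr}
  Let $K$ be any field of characteristic zero, and let $\Gamma \subset \Gamma_\Q$
  be the image of its absolute Galois group. Then $\Br S_K/\Br K$ injects into
  the geometric Brauer group, and
  \[ \Br S_K/\Br K \cong (T \otimes \Q/\Z)^\Gamma \big/ (T^\vee/T)^\Gamma . \]
  For the subfields of $F$ this group is as follows.
  \[ \renewcommand{\arraystretch}{1.2}
     \begin{array}{c|ccc}
       K & \Q,\ \Q(i) & \Q(\sqrt2),\ \Q(\sqrt{-2}) & F \\ \hline
       \Br S_K/\Br K & (\Z/2\Z)^2 & (\Z/4\Z)^2 & (\Z/4\Z)^2 \times (\Z/2\Z)^3
     \end{array} \]
\end{theorem}

For a cyclic permutation $(j,k,l)$ of $(1,2,3)$, consider the sum of quaternion
symbols
\begin{equation} \label{eqA}
  \cA_l = \bigl(2(c+a_j)(c+a_k),\ a_l(c+a_j)\bigr)
          + \bigl(2,\ (c+a_k)(b_j+b_k)\bigr) ,
\end{equation}
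where each quadratic form stands for its quotient by $c^2$.

\begin{theorem} \label{ThmBM}
  The classes $\cA_1,\cA_2,\cA_3$ represent the three nonzero elements of
  $\Br S/\Br\Q$. Every adelic point of $S$ over $\Q$ is orthogonal to $\Br S$.
  Over $\Q(i)$, each $\cA_l$ obstructs weak approximation.
\end{theorem}

See Section~\ref{SectBr}. Thus $S$ has transcendental Brauer classes over $\Q$,
but they impose no condition on a rational cuboid.

The curves in $\cG$ go back to van Luijk~\cite{vL}. Beauville~\cite{Beau} and
Freitag and Salvati Manni~\cite{FM} described $\bar S$ as a quotient of a
product of modular curves. Enriquez, Jarossay, Saettone and Svoray~\cite{EJSS}
study the fundamental group. A classification of the curves of genus at most one
on $S$ has been announced by Sato, as reported in~\cite{As}. We do not use it.

After~\cite{ST}, the work closest to ours is that of Horie and
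Yamauchi~\cite{HY}, who compute the $L$-function of the surface. This determines
the Galois representation on $H \otimes \Q_\ell$ up to semisimplification, and
with Tate's theorem it gives the ranks in Theorem~\ref{ThmPic}(2). What is new
here is the integral structure at the prime~2, on which the discriminants, the
permutation property and the Brauer group depend.

The role of the discriminant group in the descent of Brauer classes appears in
work of Colliot-Th\'el\`ene and Skorobogatov~\cite{CTSdesc}, and Gvirtz and
Skorobogatov~\cite{GS} use it for diagonal surfaces. The first symbol
in~\eqref{eqA} comes from the standard symbols on a Kummer surface, as in
Skorobogatov and Zarhin~\cite{SZ}. The idea of using $\Aut S$ to control a
lattice modulo~2 is taken from~\cite{ST}.

We use the results of~\cite{ST} listed at the start of Section~\ref{SectK3},
some of which were obtained by computer. Everything else can be checked by hand.

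\section{K3 quotients} \label{SectK3}

For a coordinate $\xi \in \{a_1,a_2,a_3,c,b_1,b_2,b_3\}$, let $\sigma_\xi$ be its
sign change. We need the following facts from~\cite{ST}.

\begin{enumerate}[(F1)]
  \item The canonical class $K_S$ is the hyperplane class, $p_g = 7$, $q = 0$,
    and $H$ has rank 78. The group $\Pic S$ is free of rank 64 and discriminant
    $-2^{28}$, and it is generated by $\cG$. The set $\cG$ consists of the 48
    exceptional curves, the conics in $a_1a_2a_3c = 0$, and the curves of genus
    one in the hyperplanes $b_j = 0$, $a_j = \pm a_k$, $a_j = \pm ic$. The last
    92 curves are smooth on $\bar S$ and have self-intersection $-4$ on $S$.
  \item The class $K_S$ is not divisible by 2 in $\Pic S$.
  \item The kernel of $\Br S \to \Br S_{\Qbar}$ is $\Br\Q$.
  \item The minimal resolution $K_\xi$ of $\bar S/\sigma_\xi \subset \BP^5$ is a
    K3 surface. The lattice $\Pic K_c$ has rank 20 and discriminant $-32$, and
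    all its classes have even degree.
  \item The group $\Aut S$ permutes $a_1^2,a_2^2,a_3^2,-c^2$ through the full
    group $\mathfrak S_4$. It contains the permutations of the indices and
    \[ \sigma \colon (a_1,a_2,a_3,b_1,b_2,b_3,c) \mapsto
                     (a_1,a_2,-ic,-ib_2,ib_1,b_3,ia_3) . \]
  \item Let $X \subset \BP^4$ be the curve $u^2 = 2xy$, $v^2 = x^2-y^2$,
    $w^2 = x^2+y^2$, and let $G_0$ be the group of sign changes of $u,v,w$.
    Over $\Q(i)$ we have $\bar S = (X \times X)/G_0$ for the diagonal action.
    With primes on the second factor,
    \begin{gather*}
      xx' = c+a_1, \quad yy' = c-a_1, \quad xy' = a_2+ia_3, \quad yx' = a_2-ia_3, \\
      uu' = 2b_1, \quad vv' = 2b_2, \quad ww' = 2b_3 .
    \end{gather*}
\end{enumerate}

By (F1) the integral cohomology of $S$ is torsion free. So $H$ is unimodular,
$T$ has rank 14 and discriminant $2^{28}$, and there is a Galois equivariant
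isomorphism
\begin{equation} \label{eqD}
  (\Pic S)^\vee/\Pic S \cong T^\vee/T .
\end{equation}
The analogous isomorphism holds for each $K_\xi$.

The exceptional curves fall into six sets of eight. The set $\cE_{jk}$ lies over
$a_j = a_k = 0$, and its curves are defined over $\Q$. The set $\cE_{jc}$ lies
over $a_j = c = 0$, and its curves have field of definition $\Q(i)$.

The squares of the seven coordinates are linear forms in $a_1^2,a_2^2,a_3^2$, and
the $3 \times 3$ minors of their coefficient matrix are $0,\pm1,\pm2$. So
$\bar S$ has the same 48 nodes, and no other singularities, in every odd
characteristic. Blowing them up gives a smooth projective model $\cS$ over
$\Z[1/2]$. The formulas in (F6) also remain valid in odd characteristic.

Each sign change multiplies the residue form of the complete
intersection~\eqref{eqS} by $-1$. Hence the holomorphic 2-form corresponding to
$\xi$ is fixed by $\sigma_\xi$ and negated by the other six sign changes. It
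follows that $T \otimes \Q$ is the orthogonal sum of seven planes, the fixed
spaces of the $\sigma_\xi$. Let $f_\xi \colon S \to K_\xi$ be the quotient map,
let $T(K_\xi)$ be the transcendental lattice, and put
\[ M_\xi = \tfrac12 f_\xi^*\, T(K_\xi) . \]
The component of $t \in T$ in the plane belonging to $\xi$ is
$\frac12(t + \sigma_\xi t) = \frac12 f_\xi^* f_{\xi*}t$. Therefore
\begin{equation} \label{eqSandwich}
  \bigoplus_\xi 2M_\xi \subset T \subset \bigoplus_\xi M_\xi .
\end{equation}

Put $(\cO_\xi,\varpi_\xi) = (\Z[\theta],\theta)$ for $\xi \in \{a_1,a_2,a_3,c\}$,
and $(\cO_\xi,\varpi_\xi) = (\Z[i],1+i)$ otherwise. The surfaces $K_\xi$ have
been studied before, see~\cite{vL,NS}. We need their Kummer structures in the
following precise form.

\begin{lemma} \label{LemK3}
  Each $K_\xi$ is a Kummer surface, and $T(K_\xi) \cong \cO_\xi$ with the form
  $4|z|^2$. The hyperplane class $h$ of $K_\xi$ is congruent to
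  $\varpi_\xi \in T(K_\xi)$ modulo $2H^2(K_\xi,\Z)$.
\end{lemma}

\begin{proof}
  The transcendental lattice of a Kummer surface is that of the abelian surface
  with the form doubled~\cite[Proposition~4.3]{Mo}.

  By (F5) it suffices to treat $K_c$ and $K_{b_3}$. On $K_c$, consider the twelve
  exceptional curves and the four conics $b_j = \eps_j i a_j$ with
  $\eps_j = \pm1$ and $\eps_1\eps_2\eps_3 = 1$. These sixteen smooth rational
  curves are pairwise disjoint, so $K_c$ is a Kummer surface by Nikulin's
  theorem~\cite{Ni}. The only even positive binary lattice of determinant 8 is
  $\langle2\rangle \oplus \langle4\rangle$, so (F4) gives $T(K_c)$. By (F4) again,
  $h/2 \in (\Pic K_c)^\vee$. Hence $(h+\lambda)/2$ is integral for some
  $\lambda \in T(K_c)$, and $\lambda \notin 2T(K_c)$ by (F2). The
  self-intersection $2 + |\lambda|^2$ of this class is even, so
  $\lambda \equiv \theta \bmod 2$.

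  By (F6), $\bar S/\sigma_{b_3}$ is the quotient of $E' \times E'$ by the diagonal
  sign changes of $u$ and $v$, where $E'$ is the genus one curve $u^2 = 2xy$,
  $v^2 = x^2-y^2$. The automorphism $(x,y,u,v) \mapsto (-x,y,iu,v)$ fixes
  $(0:1:0:i)$, and its square is the sign change of $u$. With this point as origin,
  $E' \cong \C/\Z[i]$. Changing the signs of both $u$ and $v$ has no fixed point
  and commutes with $i$, so it is translation by $(1+i)/2$.

  Thus $K_{b_3}$ is the Kummer surface of $\C^2/\Lambda$, where $\Lambda$ has the
  $\Z[i]$-basis $e_1$ and $e = (e_1+e_2)/(1+i)$. The transcendental lattice in
  $\bigwedge^2_\Z\Lambda$ has the orthogonal basis
  \[ t_1 = e_1 \wedge e - ie_1 \wedge ie, \qquad
     t_2 = e_1 \wedge ie + ie_1 \wedge e , \]
  with $t_1^2 = t_2^2 = 2$. The class $h$ is the sum of the fibers of $x/y$ and
  $x'/y'$, so it is the image of
  \[ e_1 \wedge ie_1 + e_2 \wedge ie_2 \equiv (e_1+ie_1) \wedge (e+ie)
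     \equiv t_1 + t_2 \pmod 2 . \qedhere \]
\end{proof}

We choose the isomorphisms so that $\cO_\xi$ acts on $H^{2,0}$ through its
inclusion in $\C$. They are then unique up to units, and all morphisms of Hodge
structures are linear. This identifies $\bigoplus M_\xi$ with the lattice $M$ of
the introduction, the coordinates $z_j,z_4,w_j$ belonging to $a_j,c,b_j$.

We will use one more K3 surface. Put $t = y/x$ and $t' = y'/x'$. The function
$2b_1b_2/(c+a_1)^2$ is a square root of $(t^3-t)(t'^3-t')$. Together with the
$a_j/c$ it generates the function field of a K3 surface $Y$ over $\Q$.
Over $\Q(i)$ this is the Kummer surface of $E_i \times E_i$, where
$E_i \colon \eta^2 = t^3-t$. There is a rational map
$K_{b_3} \dashrightarrow Y$ of degree 2 over $\Q$. Both transcendental lattices
are $\Z[i]$ with the form $4|z|^2$, so
\begin{equation} \label{eqY}
  \text{pull-back and push-forward are multiplication by $1+i$, up to units.}
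\end{equation}

Fix a geometric Frobenius element $g \in \Gamma_\Q$ at 3, and put
$\rho = \tau g$. Then $\tau,g,\rho$ represent the nontrivial elements of
$\Gal(F/\Q)$, and they fix $\sqrt2,\theta,i$ respectively.

\begin{lemma} \label{LemGal}
  For a suitable choice of the coordinates $w_j$, compatible with cyclic
  permutation of the indices, $\Gamma_\Q$ acts on $M \otimes \hat\Z$ as in
  Theorem~\ref{ThmT}. The $(-1)$-eigenspaces of $g$ and $\rho$ on
  $\Pic S \otimes \Q$ have dimensions $17$ and $4$.
\end{lemma}

\begin{proof}
  Let $E/\Q$ have complex multiplication by $\cO_\xi$, and put
  $k = \cO_\xi \otimes \Q$. The abelian surface in Lemma~\ref{LemK3} is isogenous
  to $E \times E$ by~\cite{SM}. So an algebraic correspondence $Z$ over $\Qbar$
  identifies $T(E \times E) \otimes \Q$ with $T(K_\xi) \otimes \Q$. By the theory
  of complex multiplication~\cite[Chapter~II]{Si}, the group $\Gamma_k$ acts on
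  the completion of $T(E \times E)$ by $\omega$ or $\nu$, and the other elements
  of $\Gamma_\Q$ act antilinearly. Each Galois conjugate of $Z$ induces a
  $k^\times$-multiple of the same isomorphism of Hodge structures. Therefore
  $\Gamma_k$ acts on $T(K_\xi) \otimes \hat\Z$ by $\eps_\xi\omega$ or
  $\eps_\xi\nu$, where $\eps_\xi$ is a character of finite order with values in
  $\cO_\xi^\times$, and the other elements act antilinearly.

  The space $\Pic K_{b_3} \otimes \Q$ is spanned by the exceptional curves, the two
  fibers, and the images of the graphs of $1$ and $i$ on $E'$. All are defined
  over $\Q(i)$. Hence $\Gamma_{\Q(i)}$ acts trivially on the discriminant group
  $\Z[i]/4$. Since $\nu \equiv 1 \bmod 4$, we get $\eps_{b_j} = 1$.

  Similarly $\Gamma_F$ acts trivially on the discriminant group
  $\Z[\theta]/4\theta$ of $K_c$. If a prime $a^2+2b^2$ is $1$ modulo $8$, then $b$
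  is even, so $\omega \equiv 1 \bmod 4\theta$ on $\Gamma_F$. Hence $\eps_c$ is $1$
  or $\chi$. The automorphism $\sigma$ differs from its complex conjugate by
  $\sigma_{a_3}\sigma_c\sigma_{b_1}\sigma_{b_2}$, which acts as $-1$ on $M_c$. So
  each $M_{a_j}$ is the twist of $M_c$ by $\chi$.

  Every point of $\bar S$ over $\F_3$ or $\F_5$ is a node, because $2$ is not a
  square in these fields and so no two $a_j^2$ can be equal and nonzero. Hence
  $\#\cS(\F_3) = 24 \cdot 4$ and $\#\cS(\F_5) = 48 \cdot 6$. The traces of
  $(1+\theta)^2$ and $(1+2i)^2$ are $-2$ and $-6$, and antilinear maps have trace
  zero. The Lefschetz formula gives
  \[ 96 = 10 + 3\operatorname{tr}(g \mid \Pic S) + 4\eps_c(g), \qquad
     288 = 26 + 5\operatorname{tr}(\rho \mid \Pic S) - 18 . \]
  Reducing the first equation modulo 3 shows that $\eps_c(g) = -1$, so
  $\eps_c = \chi$. The two traces are then $30$ and $56$, which gives the stated
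  dimensions.

  It remains to find $\tau$, which is an antilinear isometry of each $M_\xi$.
  Via $(a_1:a_2:a_3)$, the manifold $K_c(\R)$ is an unramified cover of degree 8
  of the real projective plane blown up in three points. Its Euler characteristic
  is thus $-16$, and by the Lefschetz formula $\tau$ has trace 18 on $\Pic K_c$.
  So $\tau$ acts there as the reflection in $C - \tau C$, where $C$ is the conic
  $b_j = ia_j$. This class has square $-4$, so $2(\tau-1)$ kills the discriminant
  group. The map $z \mapsto \bar z$ acts as $-1$ on a subgroup $\Z/8\Z$ of
  $T(K_c)^\vee/T(K_c)$, so it is excluded. Thus $\tau z_4 = -\bar z_4$, and
  $\tau z_j = \bar z_j$ for $j \le 3$ by twisting.

  The real structure of $Y$ is induced by $(P,P') \mapsto (\bar P',\bar P)$ on
  $E_i \times E_i$. The period lattice of $E_i$ is a real multiple of $\Z[i]$. So
  $\tau$ is diagonal in the orthogonal basis of $T(Y)$ formed like $t_1,t_2$ above;
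  that is, it acts by $w \mapsto \pm\bar w$. By~\eqref{eqY} it acts on $M_{b_3}$
  by $w \mapsto \pm i\bar w$. Multiplying the coordinate by $i$ changes the sign.
  We choose the sign $+$ and transport the coordinate to $M_{b_1}$ and $M_{b_2}$
  by cyclic permutation.
\end{proof}

\section{Three quaternion algebras} \label{SectA}

We identify
\[ \Br S_{\Qbar} = \Hom(T,\Q/\Z) = (T \otimes \Q)/T^\vee , \]
and similarly for the K3 surfaces. Pull-back of Brauer classes is dual to
push-forward on transcendental lattices. From now on we regard
$m_k,n_k,r_j,s_j$ and
\[ d_j = r_j + s_j \]
as homomorphisms $M \to \F_2$. Restricting them to $T$ gives geometric Brauer
classes killed by 2.

\begin{lemma} \label{LemUnram}
  The classes $\cA_l$ lie in $\Br\cS$.
\end{lemma}

\begin{proof}
  By symmetry take $l = 3$, and put $\ell_j = c+a_j$, so that
  \[ \cA_3 = (2\ell_1\ell_2,\ a_3\ell_1) + (2,\ \ell_2(b_1+b_2)) . \]
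  All entries are units at the generic points of the closed fibers of $\cS$. By
  purity~\cite[\S3.7]{CTS}, it suffices to show that the residues along prime
  divisors of $S$ vanish.

  We have $(c+a_j)(c-a_j) = b_j^2$. So $\ell_j$ may be replaced by $c-a_j$, and it
  has odd valuation exactly along the curves in $\cE_{jc}$. Along any other
  divisor on which $a_3$ vanishes, we can choose the signs in
  \begin{equation} \label{eqSquares}
    2(c \pm a_1)(c \pm a_2) = (c \pm a_1 \pm a_2)^2 + a_3^2
  \end{equation}
  so that the left side is a unit, and it is then a square in the residue field.
  Thus the first symbol is unramified away from $\cE_{1c}$ and $\cE_{2c}$.
  The residue fields of those curves contain $i$. Along $\cE_{1c}$ the residue is
  $-2a_2/a_3 = \pm2i$, which is a square. Along $\cE_{2c}$ it is
  $a_3/a_1 = \pm i$, which is $2$ times a square.

  The second symbol also has residue 2 along $\cE_{2c}$. Otherwise it can ramify
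  only where $b_1+b_2$ vanishes. We have $b_1^2 - b_2^2 = a_2^2 - a_1^2$. So on a
  non-exceptional component of $b_1+b_2 = 0$ we have $2 = (b_3/a_1)^2$. The
  exceptional components belong to $\cE_{12}$, and there $b_1+b_2$ has valuation~2.
  Hence all residues of $\cA_3$ vanish.
\end{proof}

\begin{lemma} \label{LemPoint}
  The class $\cA_3$ is nonzero at some point of $S(\Q_2(i))$.
\end{lemma}

\begin{proof}
  Put $\lambda = 1+2i$ and take
  \[ a_1 = \lambda^2-1, \quad a_2 = c = \lambda^2+1, \quad a_3 = ia_1, \quad
     b_1 = 2\lambda, \quad b_2 = 0 . \]
  The remaining equation is
  $b_3^2 = 2(\lambda^4+1) = 4\bigl(1 - 4(1+i)(2+i)\bigr)$, which is solvable in
  $\Q_2(i)$ by Hensel's lemma. At this point $\cA_3 = (2c,a_1) + (2,c\lambda)$.
  Since $2c + 2a_1$ is a square, $(2c,2a_1) = 0$, and so $(2c,a_1) = (2,c)$. The
  value of $\cA_3$ is therefore $(2,\lambda)$. Its corestriction to $\Q_2$ is
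  $(2,5) \ne 0$.
\end{proof}

\begin{prop} \label{PropA}
  The image of $\cA_l$ in $\Br S_{\Qbar}$ is $d_l|_T$, and it is nonzero.
\end{prop}

\begin{proof}
  Classes of order 2 in $\Br\Q$ vanish over $\Q_2(i)$. So $\cA_3$ is not constant
  by Lemma~\ref{LemPoint}, and its image is nonzero by (F3).

  By (F6) we have $(1+t)(1+t') = 2\ell_2/\ell_1$ and $t-t' = -2ia_3/\ell_1$. The
  Steinberg relation then shows that $\cA_3 = (1+t,1+t')$ over $\Qbar$. This
  symbol is unramified on $Y_{\Qbar}$. Indeed, both entries have even valuation
  except along the sixteen exceptional curves. Along one of these, the residue is
  trivial or is the class of $(\zeta/\zeta')^2$, where $\zeta,\zeta'$ are odd local
  parameters on the two factors $E_i$; and $\zeta/\zeta'$ is a function on that
  curve.

  So the image of $\cA_3$ is a homomorphism that factors as
  $T \to M_{b_3} \to T(Y) \to \F_2$. By~\eqref{eqY}, the map $M_{b_3} \to \F_2$
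  kills $1+i$. It is nonzero, so it is $d_3$.
\end{proof}

\section{The transcendental lattice} \label{SectT}

\begin{proof}[Proof of Theorem~\ref{ThmT}]
  The Galois action was found in Lemma~\ref{LemGal}. By~\eqref{eqSandwich} we have
  $2M \subset T \subset M$. Since $\disc M = 2^{18}$ and $\disc T = 2^{28}$, the
  space $W$ of homomorphisms $M \to \F_2$ vanishing on $T$ has dimension 5. We have
  to determine $W$.

  First we use the canonical class. View $\varpi_\xi$ as an element of $M_\xi$.
  Pulling back the congruence in Lemma~\ref{LemK3} gives
  \begin{equation} \label{eqK}
    2\varpi_\xi \equiv K_S \pmod{2H} \qquad \text{for all } \xi .
  \end{equation}
  By (F2), a sum of distinct $\varpi_\xi$ lies in $T$ if and only if it has an even
  number of terms. Hence $W = U \oplus \F_2\psi$, where
  \[ U = W \cap \langle m_1,\dots,m_4,d_1,d_2,d_3\rangle \]
  has dimension 4 and $\psi(\varpi_\xi) = 1$ for all $\xi$. We can write
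  \[ \psi = \sum_k (n_k + \alpha_k m_k) + \sum_j (r_j + \beta_j d_j),
     \qquad \alpha_k,\beta_j \in \F_2 . \]

  Second, we use automorphisms. The group $\Aut S$ preserves $W$ and $U$, and it
  permutes the $m_k$ through $\mathfrak S_4$ and the $d_j$ through its quotient
  $\mathfrak S_3$. Put $m = \sum m_k$ and $d = \sum d_j$. In each of the two
  permutation modules $\langle m_k\rangle$ and $\langle d_j\rangle$, the only
  proper nonzero submodules are the line spanned by the sum and the space of
  vectors of even weight. Consider the automorphism
  \[ \kappa \colon (a_1,a_2,a_3,b_1,b_2,b_3,c) \mapsto
                   (c,ia_3,ia_2,ib_1,b_2,b_3,a_1) . \]
  It exchanges $z_1$ with $z_4$ and $z_2$ with $z_3$, up to signs. It multiplies
  $w_2$ and $w_3$ by the same unit, and $w_1$ by $\pm i$ times that unit. Therefore
  \begin{equation} \label{eqKappa}
    \kappa\psi - \psi = (\alpha_1+\alpha_4)(m_1+m_4)
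       + (\alpha_2+\alpha_3)(m_2+m_3) + \delta \ \in U ,
  \end{equation}
  where $\delta$ is $d_1$ or $d_2+d_3$. So the projection of $U$ to
  $\langle d_j\rangle$ has dimension at least 2, which forces
  \begin{equation} \label{eqU}
    U \cap \langle m_1,\dots,m_4\rangle \subset \F_2 m .
  \end{equation}

  Third, we determine the projection $U'$ of $U$ to $\langle m_k\rangle$. If
  $U' \subset \F_2m$, then $U = \langle m,d_1,d_2,d_3\rangle$ for dimension reasons,
  which contradicts Proposition~\ref{PropA}. If some $u \in U$ projects to $m_1$,
  then $\kappa u - u = m_1+m_4$, which contradicts~\eqref{eqU}. So $U'$ is the space
  of vectors of even weight. Applying $\kappa-1$ to an element that projects to
  $m_1+m_2$ shows that $m \in U$. The kernel of $U \to U'$ is an invariant line, so
  it is $\F_2d$.

  Thus $U/\langle m,d\rangle$ is the graph of an equivariant map
  $U'/\F_2m \to \langle d_j\rangle/\F_2d$, which is nonzero by~\eqref{eqU}. Both sides
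  are the absolutely irreducible 2-dimensional representation of $\mathfrak S_3$,
  so this map is $m_j+m_4 \mapsto d_j$. We conclude that
  \[ U = \langle m,\ d_1+m_1+m_4,\ d_2+m_2+m_4,\ d_3+m_3+m_4\rangle . \]

  Finally, \eqref{eqKappa} now shows that $\sum\alpha_k = 1$. Adding an element of
  $U$ to $\psi$, we may assume that $\alpha = (0,0,0,1)$. This leaves two choices
  for $\psi$, differing by $d$. The cyclic permutation of the indices has order 3,
  so it fixes both. Hence $\beta_1 = \beta_2 = \beta_3$, and we may take
  $\beta = 0$. This gives the last congruence.
\end{proof}

Let $M_A = \Z[\theta]^4$ and $M_B = \Z[i]^3$. The lattices $T_A = T \cap M_A$ and
$T_B = T \cap M_B$ are given by the equations
\begin{equation} \label{eqTAB}
  \begin{aligned}
    T_A &\colon\ m_1 = m_2 = m_3 = m_4 = n_1+n_2+n_3+n_4, \\
    T_B &\colon\ d_1 = d_2 = d_3 = r_1+r_2+r_3 = 0 .
  \end{aligned}
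\end{equation}
Both have index 16 in $M_A$, respectively $M_B$. So
\begin{equation} \label{eqDiscAB}
  \disc T_A = 2^{20}, \qquad \disc T_B = 2^{14}, \qquad [T : T_A \oplus T_B] = 8 .
\end{equation}
We also note that $M^\vee = \frac1{2\theta}M_A \oplus \frac12M_B \subset T^\vee$.

\section{The Picard group as a Galois module} \label{SectPic}

Put $P = \Pic S$, $V = \Gal(F/\Q)$ and $L = (1-g)P$. By Lemma~\ref{LemGal}, $L$ has
rank~17. It is orthogonal to $K_S$ and hence negative definite. We show that $L$ is
primitive by comparing the action of $g$ on the two sides of~\eqref{eqD}.

\begin{lemma} \label{LemL}
  We have $|\disc L| \le 2^{29}$. Moreover, $P$ contains a primitive submodule
  isomorphic to $\Z[V]$, and three independent classes that are fixed by $\tau$ and
  negated by $\rho$.
\end{lemma}

\begin{proof}
  The conjugate pairs of curves $E,\bar E$ in the sets $\cE_{jc}$ give twelve
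  orthogonal classes $E - \bar E \in L$ of square $-4$. Let $L_0$ be their span, and
  let $\eta_j$ be half the sum of the four classes coming from $\cE_{jc}$; it is well
  defined modulo $L_0$. We split each element of $L$ into its \emph{exceptional
  part}, in $L_0 \otimes \Q$, and its \emph{remainder}, orthogonal to $L_0$. For a
  curve $C$, the exceptional part of $(1-g)C$ is
  $-\frac12\sum (C \cdot E)(E-\bar E)$, summed over the 24 curves $E$ just
  mentioned. We apply this to the following curves in $\cG$, where $(j,k,l)$ runs
  through the cyclic permutations of $(1,2,3)$:
  \begin{align*}
    B_j &\colon\ b_j = 0,\ a_j = c,\ a_k = ia_l ; \\
    C &\colon\ c = 0,\ b_1 = ia_1,\ b_2 = ia_2,\ b_3 = ia_3 ; \\
    D_j &\colon\ a_j = ic,\ b_j = \sqrt2\,c,\ b_k = ib_l .
  \end{align*}

  Let $\phi,\phi'$ be the classes of the fibers of $t,t'$. Then
  $\phi \cdot \phi' = 8$. On $\bar S$, the divisors $2B_j$ and $2gB_j$ are fibers of
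  these two maps, one of each. So the remainder of $(1-g)B_j$ is
  $\pm(\phi-\phi')/2$, of square $-4$. Its exceptional part is $\eta_j$ modulo $L_0$.
  Hence $\eta_1+\eta_2$ and $\eta_2+\eta_3$ lie in $L$, and
  \[ |\disc(L \cap (L_0 \otimes \Q))| \le 4^{12}/4^2 = 2^{20} . \]

  The conics $C$ and $gC$ are disjoint on $\bar S$, and each passes through six
  nodes. So the remainder of $(1-g)C$ has square $-8+6 = -2$. It is orthogonal to
  $\phi-\phi'$, because $C \cdot \phi = C \cdot \phi' = 1$.

  The four conjugates of $D_j$ are pairwise disjoint on $S$. Indeed, $D_j$ misses
  $\tau D_j$ and $gD_j$ on $\bar S$, and it meets $\rho D_j$ only at nodes, with a
  different tangent direction. Hence
  \[ N_j = \tfrac12(D_j + \tau D_j - \rho D_j - gD_j) \]
  has square $-4$. It is the component of $(1-g)D_j$ on which $\rho$ acts as $-1$.
  The exceptional part of $(1-g)D_j$ is $\eta_j$ modulo $L_0$ and also has square
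  $-4$. As $(1-g)D_j$ has square $-8$, its remainder is exactly $N_j$. The $N_j$
  are orthogonal to the two previous remainders, which are fixed by $\rho$. They
  are orthogonal to each other, since $\sigma_{a_j}\sigma_{b_k}$ fixes $N_j$ and
  negates $N_k$.

  We have found five orthogonal remainders. Therefore
  $|\disc L| \le 2^{20} \cdot 4 \cdot 2 \cdot 4^3 = 2^{29}$. The classes $2N_j$ are
  the three classes in the statement.

  The conjugates of $D_1$ span a copy of $\Z[V]$ of discriminant $2^8$. To see that
  it is primitive, it suffices to show that $\F_2[V] \to P/2P$ is injective. Every
  nonzero ideal of $\F_2[V]$ contains the norm element, whose image is the class of
  $2N_1$. If $N_1 \in P$, then $\eta_1 \in P$, so the sum of the eight curves in
  $\cE_{1c}$ is divisible by 2. But the divisor of $c+a_1$ shows that this sum is
  congruent to $K_S$ modulo $2P$, contradicting (F2).
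\end{proof}

\begin{lemma} \label{LemPrim}
  The lattice $L$ is equal to $L' = \{x \in P : gx = -x\}$.
\end{lemma}

\begin{proof}
  If $y \in P^\vee$ and $gy = -y$, then $y \cdot (1-g)x = 2y \cdot x$ is even for all
  $x \in P$. So $L'$ and $(1-g)P^\vee$ are contained in $2L^\vee$, and
  \[ \#(1-g)(P^\vee/P) \le [2L^\vee : L'] = \frac{|\disc L|}{2^{17}\,[L':L]}
     \le \frac{2^{12}}{[L':L]} . \]
  By~\eqref{eqD}, it suffices to show that $(1-g)(T^\vee/T)$ has at least $2^{12}$
  elements.

  We tensor all lattices with $\Z_2$. For a suitable $\pi = 1 \pm \theta$, the element
  $g$ multiplies $z_1,z_2,z_3$ by $\pi/\bar\pi$ and $z_4$ by $-\pi/\bar\pi$. So, up to
  units, $1-g$ multiplies them by $2\theta,2\theta,2\theta,2$, and
  \[ (1-g)M_A^\vee = \Z_2[\theta]^3 \oplus \theta^{-1}\Z_2[\theta] \supset M_A . \]
  On $M_B^\vee/M_B$, the element $g$ acts by $w \mapsto i\bar w$, so the image of $1-g$
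  there has order~8. Put
  \[ \Lambda_0 = (1-g)M^\vee + T \ \subset\ \Lambda_1 = (1-g)T^\vee + T . \]
  The image of $\Lambda_0$ in $M^\vee/M$ has order $2 \cdot 8$, and $\Lambda_0 \cap M$
  contains $M_A + T$, in which $T$ has index 16. Hence $[\Lambda_0:T] \ge 2^8$. The
  projections of $\Lambda_0$ and $\Lambda_1$ to $M_A \otimes \Q$ are $(1-g)M_A^\vee$
  and $(1-g)T_A^\vee$. Since $1-g$ is injective there,
  $[\Lambda_1:\Lambda_0] \ge [T_A^\vee:M_A^\vee] = 2^4$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPic}(1)]
  Any extension of a $V$-lattice by $\Z[V]$ splits. So $P = \Z[V] \oplus P'$ by
  Lemma~\ref{LemL}. That lemma and the dimensions in Lemma~\ref{LemGal} show that
  $(\tau,\rho)$ acts on $P \otimes \Q$ by $(1,1)$, $(-1,1)$, $(1,-1)$, $(-1,-1)$ with
  multiplicities $46,14,3,1$. For $P'$ the multiplicities are $45,13,2,0$. In
  particular, $1-g = (1-\tau)+(1-\rho)$ on $P'$.

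  Let $P_\tau$ and $P_\rho$ be the sublattices of $P'$ negated by $\tau$ and by $\rho$.
  Then $(1-g)P' \subset P_\tau \oplus P_\rho$. By Lemma~\ref{LemPrim} equality holds,
  and this sublattice is primitive. So the map
  \[ (1-\tau,\ 1-\rho) \colon P' \to P_\tau \oplus P_\rho \]
  is surjective, with kernel $P'^V$. Lift bases of $P_\tau$ and $P_\rho$ to elements
  $x_1,\dots,x_{13}$ and $y_1,y_2$. Then $\rho x_k = x_k$ and $\tau y_k = y_k$.

  The fifteen elements $(1+\tau)x_k$ and $(1+\rho)y_k$ of $P'^V$ are independent
  modulo 2, since they are congruent to a basis of the primitive lattice
  $P_\tau \oplus P_\rho$. Changing the lifts changes them by arbitrary elements of
  $2P'^V$, so we can make them part of a basis of $P'^V$. The other 30 vectors of this
  basis, together with the $x_k,\tau x_k,y_k,\rho y_k$, form a basis of $P'$ that is
  permuted by $V$.
\end{proof}

\section{The Brauer group} \label{SectBr}

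\begin{proof}[Proof of Theorem~\ref{ThmBr}]
  By Theorem~\ref{ThmPic}(1), $H^1(\Gamma,P) = H^1(\Gamma,P^\vee) = 0$. The first
  vanishing shows that $\Br S_K/\Br K$ injects into $(T \otimes \Q)/T^\vee$.

  We have $H^1(S_{\bar K},\mu_\infty) = 0$ and $S(K) \ne \emptyset$. So the
  Hochschild--Serre spectral sequence shows that $H^2(S_K,\mu_\infty)$ maps onto
  $(H \otimes \Q/\Z)^\Gamma$. By the Kummer sequence it also maps onto $\Br S_K$. Thus
  $\Br S_K/\Br K$ is the image of $(H \otimes \Q/\Z)^\Gamma$ in
  $(T \otimes \Q)/T^\vee$. Consider the exact sequence
  \[ 0 \to T \otimes \Q/\Z \to H \otimes \Q/\Z \to P^\vee \otimes \Q/\Z \to 0 . \]
  By the second vanishing, every invariant on the right comes from
  $(P \otimes \Q)^\Gamma$. Hence $(H \otimes \Q/\Z)^\Gamma$ is the sum of
  $(T \otimes \Q/\Z)^\Gamma$ and the image of $(P \otimes \Q)^\Gamma$. The latter maps to
  zero in the Brauer group, and the general formula follows.

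  We turn to the table. The primes
  \[ 17 = 3^2+2\cdot2^2 = 1^2+4^2, \qquad 41 = 3^2+2\cdot4^2 = 5^2+4^2 \]
  split in $F$. At their Frobenius elements, $(\omega-1,\nu-1)$ equals $(4\theta,8)$
  and $(8\theta,8)$, up to factors that are units away from 17 and 41 respectively. So
  $(T \otimes \Q/\Z)^{\Gamma_F}$ is a 2-group, and we may tensor all lattices with
  $\Z_2$.

  The 2-adic image of $\Gamma_F$ under $(\omega,\nu)$ lies in
  $\exp(4\theta\Z_2) \times \exp(8i\Z_2)$, the group of pairs of norm one that are
  congruent to 1 modulo $4\theta$ and 8. The two Frobenius elements generate this
  group modulo squares, so the image is the whole group. Units congruent to 1 modulo 2
  preserve $T_A$ and $T_B$, and $iT_B = T_B$. It follows that
  \[ (T \otimes \Q/\Z)^{\Gamma_F} = R/T, \qquad
     R = \tfrac1{4\theta}T_A \oplus \tfrac18T_B . \]

  In $(T \otimes \Q)/T^\vee$, the class $m_k$ is represented by the vector with
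  $z_k = 1/4$, and $d_j$ by the vector with $w_j = (1+i)/4$, the other coordinates
  being zero. Let $\Delta$ be the group generated by the classes $d_j$. By
  Theorem~\ref{ThmT}, $\Delta \cong (\Z/2\Z)^2$, the only relation being
  $d_1+d_2+d_3 = 0$, and $\Delta$ contains all the classes $m_k+m_l$.

  \smallskip\noindent
  {\bf Case 1:} $K = F$. We have $[R : T_A \oplus T_B] = 32^4 \cdot 64^3 = 2^{38}$, so
  $R/T^\vee$ has order $2^{38-3-28} = 2^7$ by~\eqref{eqDiscAB}. It is killed by 4,
  since $4R \subset M^\vee$. By~\eqref{eqTAB}, the image of $2R$ is generated by the
  $d_j+d_k$, so it is $\Delta$. This gives $(\Z/4\Z)^2 \times (\Z/2\Z)^3$.

  \smallskip\noindent
  {\bf Case 2:} $K = \Q(i)$ or $\Q$. Let $v = (z;w) \in R$ satisfy
  $(\rho-1)v \in T$. With $\pi$ as in Lemma~\ref{LemPrim}, write
  $z_k = \bar\pi(x_k+y_k\theta)$, where $x_k,y_k \in \Q_2$. Then
  $(\rho-1)z_k = -2y_k\bar\pi\theta$, so $y_k \in \frac12\Z_2$. In particular all $m_k$
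  vanish on $(\rho-1)v$, and hence so do all $d_j$. Now $\nu(\rho)-1$ is 4 times a unit,
  as one sees from the prime $1+2i$. So $w \in \frac{1+i}4M_B$, and the class of $w$
  lies in $\Delta$.

  Modulo $M^\vee \subset R$ we have $z \equiv \bar\pi x$. The condition
  $4\theta\bar\pi x \in T_A$ says that the $4x_k$ are integers with even sum. So the
  class of $z$ is a sum of an even number of the $m_k$ and also lies in $\Delta$.
  Thus the Brauer group over $\Q(i)$ maps into $\Delta$. By Proposition~\ref{PropA},
  all of $\Delta$ is attained already over $\Q$.

  \smallskip\noindent
  {\bf Case 3:} $K = \Q(\sqrt2)$ or $\Q(\theta)$. Let $\gamma = \tau$ or $g$
  respectively, and let $v = (z;w) \in R$ satisfy $(\gamma-1)v \in T$. If $\gamma = g$,
  then $z \in M_A^\vee$ by the calculation in Lemma~\ref{LemPrim}. If $\gamma = \tau$,
  then $z$ is congruent modulo $\frac12M_A$ to a fixed vector $(x_1,x_2,x_3,y\theta)$.
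  By~\eqref{eqTAB}, $4y$ and the $4x_j$ are integers and $\sum 4x_j$ is even. In both
  cases the class of $z$ lies in $\Delta$.

  On $M_B$, the element $\gamma$ acts as an involution $w \mapsto i\mu\bar w$, where
  $\mu \equiv 1 \bmod 4$ has norm one. So $w$ is congruent modulo $M_B^\vee$ to a fixed
  vector. The fixed vectors in $\frac18T_B$ are
  \[ \frac{1+\mu}2 \cdot \frac{1+i}8 \cdot (e_1,e_2,e_3), \qquad
     e_j \in \Z_2, \quad e_1+e_2+e_3 \text{ even} , \]
  and all of them give classes over $K$. Such a class vanishes exactly when
  $e \equiv (0,0,0)$ or $(2,2,2) \bmod 4$. So these classes form a group
  $(\Z/4\Z)^2$, and it contains $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBM}]
  The first statement follows from Case 2 above and Proposition~\ref{PropA}. By
  symmetry it is enough to consider $\cA_3$ from now on. By Lemma~\ref{LemUnram}, it
  vanishes at all points over $p$-adic fields with $p$ odd. Since $\Q(i)$ has one place
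  above 2 and no real place, Lemma~\ref{LemPoint} gives an adelic point over $\Q(i)$ at
  which the sum of the invariants is $1/2$. This proves the last statement.

  By~\eqref{eqSquares}, $\cA_3$ vanishes on $S(\R)$. It remains to show that it vanishes
  on $S(\Q_2)$. The sign changes fix $d_3$, so $\sigma_\xi^*\cA_3 - \cA_3$ is constant by
  (F3). Its invariants vanish at all places other than 2, so it is zero. We may therefore
  change the signs of the coordinates of a point freely. By continuity we may also assume
  that all coordinates, and all entries in~\eqref{eqA}, are nonzero.

  Scale the point so that $(a_1,a_2,a_3)$ is primitive in $\Z_2^3$. Reduction modulo 8
  shows that one edge $a_j$ is odd and the other two, $a_k$ and $a_l$, are divisible by~4.
  Put $e_k = a_k/4 \bmod 2$ and $e_l = a_l/4 \bmod 2$. After rescaling and changing signs,
  we have $c = 1$, $b_j \equiv 4(e_k+e_l) \bmod 8$, and
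  \[ a_j \equiv 1+8(e_k+e_l), \qquad b_k \equiv 1+8e_k, \qquad b_l \equiv 1+8e_l
     \pmod{16} . \]
  This gives the following square classes.
  \[ \renewcommand{\arraystretch}{1.25}
     \begin{array}{c|ccc|c}
       j & c+a_1 & c+a_2 & b_1+b_2 & \cA_3 \\ \hline
       1 & 2\cdot5^{e_2+e_3} & 5^{e_2} & 5^{e_2+e_3} & (5^{e_3},2a_3) + (2,5^{e_3}) \\
       2 & 5^{e_1} & 2\cdot5^{e_1+e_3} & 5^{e_1+e_3} & (5^{e_3},a_3) \\
       3 & 5^{e_1} & 5^{e_2} & 2\cdot5^{e_1+e_2} & (2,5^{e_1}) + (2,5^{e_1})
     \end{array} \]
  Here we have used $(5,5) = (2,2) = 0$. In the last row the value is zero. In the first
  two rows it is $(5^{e_3},a_3)$. This is zero as well, because $e_3 = 1$ means that $a_3$
  has valuation 2, and $\Q_2(\sqrt5)$ is unramified.
\end{proof}

\section{The Picard group in odd characteristic} \label{SectCharp}

Let $p$ be an odd prime. The curve $X$ and the action of $G_0$ are defined over $\F_p$. So
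the Frobenius morphism of the first factor of $X \times X$ descends to the reduction of
$\bar S$ over $\overline{\F}_p$. This is the partial Frobenius map in Theorem~\ref{ThmPic}.

\begin{proof}[Proof of Theorem~\ref{ThmPic}(2)]
  We first invert 2. Let $J$ be the Jacobian of $X$. Since $X/G_0 \cong \BP^1$, pull-back
  and push-forward show that $\Pic S_p \otimes \Z[1/2]$ is the orthogonal sum of the span of
  the exceptional curves, the span of $\phi$ and $\phi'$, and
  \[ \End(J_{\overline{\F}_p})^{G_0} \otimes \Z[1/2] . \]
  The last summand carries the Rosati trace form, up to a unit of $\Z[1/2]$. The first two
  summands are unimodular over $\Z[1/2]$. The same description holds in characteristic zero.

  Among the quotients of $X$ by subgroups of index 2 in $G_0$, three have genus zero, three
  are isomorphic to $E_i$, and one is the genus two curve branched at $0,\infty,\pm1,\pm i$.
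  After a M\"obius transformation the last curve is $y^2 = (x^2+1)(x^4-6x^2+1)$. Its two
  evident elliptic quotients are both isomorphic to $E_\theta \colon y^2 = x(x^2+4x+2)$, which
  has complex multiplication by $\Z[\theta]$. The resulting isogeny between $J$ and
  $E_i^3 \times E_\theta^2$ has degree a power of 2. So, up to scaling by units, our summand is
  \[ \bigl(\End(E_i)^{\oplus3} \oplus \End(E_\theta)^{\oplus4}\bigr) \otimes \Z[1/2] , \]
  with the degree forms.

  By Deuring's theorem~\cite{De}, $E_i$ is supersingular exactly for $p \equiv 3,7 \bmod 8$,
  and $E_\theta$ exactly for $p \equiv 5,7 \bmod 8$. In the supersingular case the
  endomorphism ring is a maximal quaternion order, of rank 4 and discriminant $p^2$. Otherwise
  it is $\Z[i]$ or $\Z[\theta]$. This gives the ranks and the odd parts of the discriminants,
  and it shows that there is no torsion of odd order.

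  The partial Frobenius map acts on endomorphisms of $J$ by composition with Frobenius, which
  multiplies the trace form by $p$. On a supersingular factor, Frobenius anticommutes with the
  element $i$ or $\theta$, which is central in characteristic zero. There the endomorphisms
  from characteristic zero are therefore orthogonal to their composites with Frobenius.
  Together they span a lattice of full rank whose discriminant has the odd part just found.
  This proves the statement on generators.

  Now we work at 2. By smooth proper base change, $H^2(S_p,\Z_2(1)) = H \otimes \Z_2$. By the
  Kummer sequence, $\Pic S_p \otimes \Z_2$ is a primitive sublattice of it; in particular it is
  torsion free. Put
  \[ T^{(p)} = T,\ T_A,\ T_B,\ 0 \qquad \text{for} \qquad p \equiv 1,\ 3,\ 5,\ 7 \bmod 8 . \]
  By Theorem~\ref{ThmT}, no eigenvalue of Frobenius on $T^{(p)} \otimes \Q_2$ is a root of
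  unity, so $T^{(p)}$ is orthogonal to all divisor classes. Comparing ranks, we find that
  \begin{equation} \label{eqPic2}
    \Pic S_p \otimes \Z_2 = (T^{(p)})^\perp \subset H \otimes \Z_2 .
  \end{equation}
  As $H$ is unimodular and $T^{(p)}$ is primitive, the 2-part of the discriminant is
  $\disc T^{(p)}$, which is given by (F1) and~\eqref{eqDiscAB}. The sign follows from the Hodge
  index theorem.
\end{proof}

In characteristic zero all curves on $\bar S$ have even degree~\cite{ST}. We can now say when
this, and the generation by $\cG$, remain true after reduction.

\begin{cor}
  The curves in $\cG$ generate $\Pic S_p$ if and only if $p \equiv 1 \bmod 8$. The surface
  $S_p$ contains a curve of odd degree if and only if $p \equiv 7 \bmod 8$.
\end{cor}

\begin{proof}
  The first statement follows by comparing ranks and discriminants. If
  $p \not\equiv 7 \bmod 8$, then $T^{(p)}$ contains some $2\varpi_\xi$, so all degrees are even
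  by~\eqref{eqK} and~\eqref{eqPic2}. If $p \equiv 7 \bmod 8$, then $\Pic S_p \otimes \Z_2$ is the
  unimodular lattice $H \otimes \Z_2$, in which $K_S$ is primitive by (F2). So some divisor, and
  hence some curve, has odd degree.
\end{proof}

For $p \not\equiv 1 \bmod 8$, we have described the Picard lattice at 2 by~\eqref{eqPic2}
rather than by a list of curves. This leaves the following question open.

\begin{question}
  Is there a uniform construction of curves that generate $\Pic S_p$ over $\Z$ for all odd
  primes $p$?
\end{question}

\end{document}
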